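\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Approximate Markov perfect equilibria in mixed strategies\\
for stochastic differential games with controlled diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-player nonzero-sum stochastic differential games in which
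the players control the drift and a uniformly elliptic diffusion
coefficient. No Isaacs condition, separability or concavity is assumed.
We look for equilibria in mixed strategies which depend only on the
current time and state. They correspond to a fully nonlinear system of
Hamilton--Jacobi--Bellman equations, which is in general ill-posed. We
prove that this system can nevertheless always be solved up to $\eps$,
outside a set of measure $\eps$, by a Lipschitz feedback. We deduce that
Markov perfect $\eps$-equilibria exist for all one-dimensional games, and
in every dimension if the players control the noise of one coordinate, or
one scalar noise intensity, or if a Cordes-type condition holds, or if
only one player controls the noise. Played with independent randomization
along any sufficiently fine partition, these feedbacks remain approximate
equilibria. Unlike the value of a zero-sum game, the limiting pay-offs
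need not be unique, even when all the infinitesimal games have dominant
strategies.
\end{abstract}

\section{Introduction}\label{sec1}

This paper deals with $N$-player stochastic differential games in which
the control $u=(u_1,\dots,u_N)$ acts on both coefficients of the state
equation
\begin{equation}\label{sde}
dX_s=b(s,X_s,u(s))\,ds+\sigma(s,X_s,u(s))\,dB_s,\quad s\in[t,T],
\qquad X_t=x\in\R^d .
\end{equation}
Player $i$ takes his actions in a compact metric space $U_i$ and wants to
maximize
\begin{equation}\label{payoff}
J_i=E\Big[g_i(X_T)+\int_t^Tf_i(s,X_s,u(s))\,ds\Big].
\end{equation}

For two players with opposite pay-offs, Fleming and Souganidis \cite{FS}
showed that the game has a value under Isaacs condition. Buckdahn, Li and
Quincampoix \cite{BLQ} removed this condition by letting the players
randomize independently along a partition of vanishing mesh, and S\^irbu
\cite{Si} obtained the value with feedback strategies and continuous
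mixing. These results rest on the comparison principle for one scalar
equation.

When the pay-offs are not opposite, the classical problem is to find a
Nash equilibrium in feedback form: one rule $\mu_i(t,x)$ for each player,
which is an equilibrium from every initial position. Such an equilibrium
is called Markov perfect. Put $a=\frac12\sigma\sigma^*$ and, for a
probability measure $m$ on $U=U_1\times\dots\times U_N$,
\begin{equation}\label{ham}
H_i(t,x,p,S,m)=\int_U\big(\tr(a(t,x,u)S)+b(t,x,u)\cdot p+f_i(t,x,u)\big)\,m(du).
\end{equation}
Dynamic programming leads to the \emph{Nash system}: for $1\le i\le N$,
\begin{equation}\label{nash}
\begin{gathered}
\partial_tW_i+\max_{u_i\in U_i}
H_i\big(t,x,DW_i,D^2W_i,(u_i,\mu_{-i}(t,x))\big)=0,\qquad W_i(T,\cdot)=g_i,\\
\mu_i(t,x)\ \text{is carried by the set of maximizers.}
\end{gathered}
\end{equation}

Let us recall what is known. If $\sigma$ is nondegenerate and not
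controlled, then $\mu$ depends only on first derivatives and
\eqref{nash} is semilinear. Equilibria were obtained in this case, under
generalized Isaacs or separability conditions, by Friedman \cite{Fr},
Borkar and Ghosh \cite{BG}, Hamad\`ene, Lepeltier and Peng \cite{HLP},
Bensoussan and Frehse \cite{BF}, and Hamad\`ene and Mannucci \cite{HM}.
The set of all limits of $\eps$-equilibrium pay-offs was studied by
Feinstein, Rudloff and Zhang \cite{FRZ}, who leave mixed strategies for
future research, and, for drift control, by Qiao and Zhang \cite{QZ}. The
existence of $\eps$-equilibria is still described as a difficult issue in
\cite{LZZ}. For controlled $\sigma$ there is a linear-quadratic theory
\cite{SY}, and Buckdahn, Cardaliaguet and Rainer \cite{BCR} constructed
$\eps$-equilibria for two players under Isaacs condition. Their
strategies remember the past and punish deviations. Strategies with memory
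are also used for deterministic games by Li and Li \cite{LL}, without
Isaacs condition, and by Averboukh \cite{Av}.

What can be done without memory when $\sigma$ is controlled? Then $\mu$
depends on $D^2W_1,\dots,D^2W_N$, so that \eqref{nash} is coupled in its
highest derivatives. It has no comparison principle. Even for $d=1$ it
may be parabolic in the wrong time direction (Example~\ref{ex}; see
Bressan and Shen \cite{BS} for ill-posedness in the first-order case). We
are not aware of a general existence result for Markov equilibria, exact
or approximate, in this situation.

We prove two theorems, for bounded Lipschitz coefficients and uniformly
elliptic $a$. Fix $\eps>0$ and a ball $B_R\subset\R^d$.
\begin{itemize}
\item For \emph{every} such game there is a Lipschitz feedback $\mu$ for
which the first line of \eqref{nash} holds exactly, and the second one
holds up to $\eps$ on $[0,T)\times B_R$, outside a set of measure $\eps$
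(Theorem~\ref{thmA}).
\item Under Condition~\ref{cond} there is a Lipschitz feedback against
which no player can gain more than $\eps$, from any initial position in
$[0,T]\times B_R$ and with any deviation, Markovian or not
(Theorem~\ref{thmB}).
\end{itemize}
Condition~\ref{cond} concerns $\sigma$ alone. It always holds when $d=1$,
and Remark~\ref{examples} lists classes in higher dimension. It does not
restrict the number of players, the horizon, the drift or the pay-offs,
and it does not make \eqref{nash} well-posed. We do not know whether it
can be removed from the second theorem.

The proof builds $\mu$ backward in time. Where the continuation values
are twice differentiable, an equilibrium of the infinitesimal game stays
nearly optimal for a short while. Since the system is ill-posed, the
lengths of these steps may be summable, and at the accumulation time the
continuation values may be rough. We do not try to prevent this, and we
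let the players use arbitrary actions at rough points. The measure of the
rough set is lower semicontinuous, and its time integral is small by the
$W^{2,\delta}$ estimate of Lin \cite{Lin} and Wang \cite{Wa}, whose
constants do not depend on $\mu$. It therefore pays for all the mistakes,
however many steps are needed. Prolonging an approximate solution by
steps of uncontrolled length is a familiar device for differential
equations in Banach spaces; see Martin \cite{Ma}. The new point is to
couple it with this budget.

The paper is arranged as follows. Section~\ref{sec2} introduces the
feedbacks, their pay-offs and their best reply functions, and collects the
parabolic estimates that we use. Section~\ref{sec3} solves the Nash system
in measure. In Section~\ref{sec4} we obtain the equilibria, show that they
can be played along partitions as in \cite{BLQ}, and discuss an example.

\section{Preliminaries. Settings of the $N$-player games}\label{sec2}

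Throughout the paper $b,\sigma,f_1,\dots,f_N$ are defined on
$[0,T]\times\R^d\times U$. They are bounded, jointly continuous, and
Lipschitz in $(t,x)$ uniformly in $u$. We suppose that
$g_i\in C^3_b(\R^d)$ and that, for some $\lambda>0$,
\[
a(t,x,u):=\tfrac12\sigma\sigma^*(t,x,u)\ge\lambda I .
\]
We write $\mathbb S^d$ for the space of symmetric matrices,
$A:S=\tr(AS)$, $|S|$ for the Euclidean norm of a matrix, and $|E|$ for
the Lebesgue measure of a set. Balls are closed. Functions of $u$ are
extended to $m\in\cP(U)$ by integration, and
$\cL^mw=a(t,x,m):D^2w+b(t,x,m)\cdot Dw$.

An element $\nu$ of $\cM=\cP(U_1)\times\dots\times\cP(U_N)$ is identified
with the product of its components, and $(u_i,\nu_{-i})$ is obtained by
replacing $\nu_i$ by the Dirac mass at $u_i$. The \emph{regret} of Player
$i$ in the infinitesimal game is
\[
\cR_i(t,x,p,S,\nu)=\max_{u_i\in U_i}H_i(t,x,p,S,(u_i,\nu_{-i}))
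-H_i(t,x,p,S,\nu)\ge0 .
\]
For $\mathbf p=(p_i)\in(\R^d)^N$ and $\mathbf S=(S_i)\in(\mathbb S^d)^N$
let $\cR(t,x,\mathbf p,\mathbf S,\nu)=\sum_i\cR_i(t,x,p_i,S_i,\nu)$. This
function is continuous in $(t,x,\mathbf p,\mathbf S)$, uniformly in $\nu$.
A game with compact metric action sets and continuous pay-offs has a mixed
equilibrium (Glicksberg \cite{Gl}). Hence
\begin{equation}\label{glick}
\text{for every }(t,x,\mathbf p,\mathbf S)\text{ there is }\nu\in\cM
\text{ with }\cR(t,x,\mathbf p,\mathbf S,\nu)=0 .
\end{equation}
This takes the place of Isaacs condition.

\begin{definition}[Regular feedbacks]
A regular feedback is a map $\mu:[0,T]\times\R^d\to\cM$ whose components
are Lipschitz for the total variation norm.
\end{definition}

For the dynamics we use continuous mixing, as in \cite{Si}.
Randomization along a partition is treated in Corollary~\ref{cor}.

\begin{definition}[Plays and deviations]
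A play from $(t,x)$ consists of a filtered probability space, a continuous
adapted process $X$ with $X_t=x$, and a progressively measurable
$\cP(U)$-valued process $m$, such that
$X_s-\int_t^sb(r,X_r,m_r)\,dr$ is a martingale with quadratic variation
$2\int_t^sa(r,X_r,m_r)\,dr$. Its pay-offs are given by \eqref{payoff} with
$m_s$ in place of $u(s)$. The play \emph{follows} $\mu$ if
$m_s=\mu(s,X_s)$. It is a \emph{deviation of Player $i$} if
$m_s=\nu_s\otimes\mu_{-i}(s,X_s)$ for some $\cP(U_i)$-valued process $\nu$.
\end{definition}

Plays following a regular feedback exist, since $b(t,x,\mu(t,x))$ and
$a(t,x,\mu(t,x))^{1/2}$ are Lipschitz. We associate with $\mu$ the
\emph{pay-off functions} $V_i^\mu$ and the \emph{best reply functions}
$W_i^\mu$. They solve the uncoupled equations
\begin{align}
\partial_tV_i+H_i(t,x,DV_i,D^2V_i,\mu(t,x))&=0,\label{lin}\\
\partial_tW_i+\max_{u_i\in U_i}
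H_i\big(t,x,DW_i,D^2W_i,(u_i,\mu_{-i}(t,x))\big)&=0,\label{bell}
\end{align}
with terminal value $g_i$. We rely on three classical facts.

\begin{enumerate}
\item[(F1)] (Evans--Krylov--Safonov theory; see \cite{Kr18,Wa}.) Equations
\eqref{lin} and \eqref{bell} have unique bounded continuous solutions which
are $C^{1,2}$ for $t<T$, and $\partial_tw$, $Dw$, $D^2w$ are bounded for
each of these solutions $w$. Moreover, let $w$ be a classical solution, in a
cylinder, of a uniformly parabolic Bellman equation with bounded Lipschitz
coefficients. Then these derivatives are bounded and H\"older continuous on
every interior cylinder. The bounds depend only on the cylinders, on
$\sup|w|$, on the ellipticity, and on the bounds and Lipschitz constants of
the coefficients.

\item[(F2)] (Krylov and Safonov \cite{KS}.) Bounded solutions of a
uniformly parabolic linear equation with bounded measurable coefficients and
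right-hand side satisfy an interior H\"older estimate. Its constants do not
depend on any regularity of the coefficients.

\item[(F3)] (Parabolic $W^{2,\delta}$ estimate; Wang \cite{Wa}, see also
Daniel \cite{Da}.) Let $w$ be $C^{1,2}$ on $[0,1]\times B_1\subset\R\times\R^n$,
with $|w|\le1$ and $|\partial_tw+\alpha:D^2w|\le1$ for a bounded, measurable,
uniformly elliptic matrix field $\alpha$. For every $M>0$, the inequality
\[
|w(t,y)-w(t,x)-Dw(t,x)\cdot(y-x)|\le M|y-x|^2\qquad\text{for all }y\in B_{3/4}
\]
holds at all $(t,x)\in(\frac14,\frac12)\times B_{1/2}$ outside a set of
measure at most $CM^{-\delta}$. Here $C,\delta>0$ depend only on $n$ and on
the ellipticity bounds.
\end{enumerate}

We put $W^\mu=(W_1^\mu,\dots,W_N^\mu)$ and
\[
r_i^\mu(t,x)=\cR_i\big(t,x,DW^\mu_i(t,x),D^2W^\mu_i(t,x),\mu(t,x)\big),
\qquad r^\mu=\sum_ir_i^\mu .
\]
Thus $(W^\mu,\mu)$ solves the Nash system if and only if $r^\mu=0$.

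\begin{lemma}\label{basic}
Let $\mu$ be a regular feedback.
\begin{enumerate}
\item[(i)] Every play from $(t,x)$ which follows $\mu$ has
$J_i=V_i^\mu(t,x)$. Every deviation of Player $i$ has
$J_i\le W_i^\mu(t,x)$.
\item[(ii)] $W^\mu_i\ge V_i^\mu$ and
$(\partial_t+\cL^\mu)(W_i^\mu-V_i^\mu)=-r_i^\mu$.
\item[(iii)] $|V_i^\mu-g_i|+|W_i^\mu-g_i|\le C(T-t)$, with $C$ independent
of $\mu$. As $\mu$ ranges over all regular feedbacks, the functions
$V_i^\mu$ and $W_i^\mu$ are equicontinuous on $[0,T]\times\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
It\^o's formula gives (i), and hence $W_i^\mu\ge V_i^\mu$. Subtracting
\eqref{lin} from \eqref{bell} completes (ii). Choosing a Borel maximizer in
\eqref{bell}, we find a Borel map $m:[0,T)\times\R^d\to\cP(U)$ such that
\begin{equation}\label{linW}
(\partial_t+\cL^{m})W_i^\mu=-f_i(t,x,m).
\end{equation}
The function $V_i^\mu$ satisfies the same equation with $m=\mu$. Since
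$\cL^mg_i$ is bounded independently of $m$, the maximum principle gives the
estimate in (iii). Together with (F2) it implies the equicontinuity.
\end{proof}

\begin{definition}[Markov perfect $\eps$-equilibria]
A regular feedback $\mu$ is a Markov perfect $\eps$-equilibrium on $B_R$ if
$W_i^\mu\le V_i^\mu+\eps$ on $[0,T]\times B_R$ for all $i$.
\end{definition}

Only the initial state is restricted to $B_R$ here. The game itself is
played in all of $\R^d$.

\section{Best reply functions and the Nash system}\label{sec3}

The aim of this section is the following theorem. It uses only the standing
assumptions.

\begin{theorem}\label{thmA}
For all $\eps,R>0$ there is a regular feedback $\mu$ such that
\[
\big|\{(t,x)\in[0,T)\times B_R:\ r^\mu(t,x)>\eps\}\big|\le\eps .
\]
\end{theorem}

We fix $\eps$ and $R$. Given $M>0$ and a bounded continuous function
$\varphi:\R^d\to\R^N$, let $\Gamma_M(\varphi)$ be the set of all $x\in B_R$
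for which there are $p_1,\dots,p_N\in\R^d$ with
\begin{equation}\label{touch}
|\varphi_i(y)-\varphi_i(x)-p_i\cdot(y-x)|\le M|y-x|^2,
\qquad y\in\R^d,\ 1\le i\le N .
\end{equation}
Taking $|y-x|=1$ shows that $|p_i|\le M+2\sup_{B_{R+1}}|\varphi_i|$. In
particular $\Gamma_M(\varphi)$ is closed. We measure the roughness of
$\varphi$ by
\[
\beta_M(\varphi)=|B_R\setminus\Gamma_M(\varphi)| .
\]

\begin{lemma}\label{rough}
{\rm(i)} If $\varphi^n\to\varphi$ locally uniformly, then
$\beta_M(\varphi)\le\liminf_n\beta_M(\varphi^n)$.

{\rm(ii)} There are measurable functions $\mathbf p,\mathbf S$ such that, for
almost every $x\in\Gamma_M(\varphi)$ and all $i$,
\begin{equation}\label{taylor}
\varphi_i(x+h)=\varphi_i(x)+p_i(x)\cdot h+\tfrac12S_i(x)h\cdot h+o(|h|^2).
\end{equation}
\end{lemma}

\begin{proof}
(i) If $x\in\Gamma_M(\varphi^n)$ for infinitely many $n$, the corresponding
slopes are bounded, and we can pass to the limit in \eqref{touch}. Thus
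$\limsup_n\Gamma_M(\varphi^n)\subset\Gamma_M(\varphi)$, and Fatou's lemma
applies.

(ii) We may suppose that $\Gamma=\Gamma_M(\varphi)$ is not empty. Fix $i$,
write $p^x$ for the slope at $x\in\Gamma$, and put
\begin{align*}
\varphi^-(y)&=\sup_{x\in\Gamma}\{\varphi_i(x)+p^x\cdot(y-x)-M|y-x|^2\},\\
\varphi^+(y)&=\inf_{x\in\Gamma}\{\varphi_i(x)+p^x\cdot(y-x)+M|y-x|^2\}.
\end{align*}
Then $\varphi^-\le\varphi_i\le\varphi^+$, with equality on $\Gamma$. The
function $\varphi^-$ is semiconvex and $\varphi^+$ is semiconcave. By
Alexandrov's theorem both have second-order expansions almost everywhere,
with measurable coefficients. At a density point of $\Gamma$ these expansions
coincide, and then they are also an expansion of $\varphi_i$.
\end{proof}

Next we show that best reply functions are rough only on a small part of
space-time.

\begin{lemma}\label{budget}
For every $\eta>0$ there is $M>0$ such that, for all regular feedbacks $\mu$,
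\[
\int_0^T\beta_M(W^\mu(t,\cdot))\,dt\le\eta .
\]
\end{lemma}

\begin{proof}
The integrand is lower semicontinuous in $t$, and hence measurable. We remove
the drift in \eqref{linW} by adding a variable. For $z\in[1,4]$ the function
$w(t,x,z)=zW_i^\mu(t,x)$ satisfies
\[
\partial_tw+\alpha:D^2_{(x,z)}w=-zf_i(t,x,m),\qquad
\alpha=\begin{pmatrix}a(t,x,m)&\frac z2\,b(t,x,m)\\[2pt]
\frac z2\,b(t,x,m)^*&K\end{pmatrix},
\]
for every constant $K$. For large $K$, the matrix $\alpha$ has ellipticity
bounds which do not depend on $\mu$. The same is true of the bounds for $w$
and for the right-hand side.

Choose $\theta>0$ with $2\theta|B_R|\le\eta/2$. We cover
$[\theta,T-\theta]\times B_R\times[2,3]$ by finitely many small cylinders and
apply (F3) to each of them, after scaling. We obtain $\varrho,M'>0$,
independent of $\mu$, with the following property. Outside a set of points
$(t,x,z)$ of measure at most $\eta/(2N)$, the function $w(t,\cdot)$ differs
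from its tangent plane at $(x,z)$ by at most $M'$ times the squared distance
to $(x,z)$, as long as this distance is at most $\varrho$.

At such a point we keep $z$ fixed and divide by $z$. This gives
\eqref{touch} for $W_i^\mu(t,\cdot)$, with the constant $M'$, for
$|y-x|\le\varrho$. As $W_i^\mu$ is uniformly bounded, the slope is at most
$C/\varrho+M'\varrho$, and the inequality holds for all $y$ with a larger
constant $M$ independent of $\mu$. Fubini's theorem in $z$ and summation over
$i$ show that the integral over $[\theta,T-\theta]$ is at most $\eta/2$.
\end{proof}

For the next two lemmas we fix $s\in(0,T]$. Let $\nu$ be a regular feedback
which does not depend on time. We call
$W\in C([0,s]\times\R^d;\R^N)$ a \emph{$\nu$-extension} of $\varphi$ if
$W(s,\cdot)=\varphi$ and if, for $t<s$, each $W_i$ is a $C^{1,2}$ solution of
\eqref{bell} with $\mu=\nu$.

\begin{lemma}\label{jets}
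Let $W$ be a $\nu$-extension of $\varphi$, and let \eqref{taylor} hold at the
point $x$. Then $DW_i(t,x)\to p_i(x)$ and $D^2W_i(t,x)\to S_i(x)$ as
$t\uparrow s$.
\end{lemma}

\begin{proof}
Write $p=p_i(x)$, $S=S_i(x)$,
$\bar H=\max_{u_i}H_i(s,x,p,S,(u_i,\nu_{-i}(x)))$, and
\[
\Pi(t,y)=\varphi_i(x)+p\cdot(y-x)+\tfrac12S(y-x)\cdot(y-x)+(s-t)\bar H .
\]
Let $K=1+2\sup\tr a$ and $\theta>0$. By continuity of the coefficients, the
functions
\[
\psi^\pm(t,y)=\Pi(t,y)\pm\theta\big(|y-x|^2+K(s-t)\big)
\]
are a strict supersolution and a strict subsolution of \eqref{bell} near
$(s,x)$. By \eqref{taylor}, for small $\varrho$ we have
$\psi^-(s,y)\le\varphi_i(y)\le\psi^+(s,y)$ when $|y-x|\le\varrho$, with strict
inequalities when $|y-x|=\varrho$. Since $W_i$ is continuous,
$\psi^-\le W_i\le\psi^+$ on this sphere at all times close to $s$. By the
maximum principle the same holds in the enclosed cylinder. As $\theta$ is
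arbitrary,
\[
W_i(t,y)=\Pi(t,y)+o\big(|y-x|^2+s-t\big).
\]
Consequently, as $\varrho\downarrow0$,
\[
w_\varrho(\tau,y):=\frac{W_i(s+\varrho^2\tau,x+\varrho y)-\varphi_i(x)
-\varrho\,p\cdot y}{\varrho^2}\longrightarrow\tfrac12Sy\cdot y-\tau\bar H ,
\]
uniformly on $[-2,0]\times B_1$. Each $w_\varrho$ solves a Bellman equation
whose coefficients are $a$, $\varrho b$ and $f_i+b\cdot p$, evaluated at the
rescaled point. These are bounded and Lipschitz uniformly in $\varrho$. By the
interior estimate in (F1), $Dw_\varrho(-1,0)\to0$ and
$D^2w_\varrho(-1,0)\to S$. This is the assertion, with $t=s-\varrho^2$.
\end{proof}

We can now make one step backward in time, starting from arbitrary
continuous data. We obtain no lower bound for the length of the step.

\begin{lemma}\label{step}
Let $M,\eta>0$ and let $\varphi:\R^d\to\R^N$ be bounded and continuous. There
is a time-independent regular feedback $\nu$ such that every $\nu$-extension
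$W$ of $\varphi$ satisfies
\[
\big|\{x\in B_R:\ \cR(t,x,DW(t,x),D^2W(t,x),\nu(x))\ge\eps\}\big|
\le\beta_M(W(t,\cdot))+\eta
\]
for all $t<s$ sufficiently close to $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rough}(ii) and Lusin's theorem there is a compact set
$E\subset\Gamma_M(\varphi)$, with $|\Gamma_M(\varphi)\setminus E|\le\eta/4$,
on which \eqref{taylor} holds and $\mathbf p,\mathbf S$ are continuous. Cover
$E$ by finitely many cubes $Q$ of a grid, each of which meets $E$. In every
cube pick $x_Q\in Q\cap E$, and use \eqref{glick} to choose $\nu^Q\in\cM$
with $\cR(s,x_Q,\mathbf p(x_Q),\mathbf S(x_Q),\nu^Q)=0$. If the grid is fine
enough, then
\[
\cR(s,x,\mathbf p(x),\mathbf S(x),\nu^Q)<\eps,\qquad x\in Q\cap E .
\]
Take Lipschitz functions $0\le\chi_Q\le1$, supported in the interior of $Q$,
with $\sum_Q|Q\cap\{\chi_Q<1\}|\le\eta/4$. Fix any $\nu^0\in\cM$ and define
\[
\nu_i(x)=\sum_Q\chi_Q(x)\,\nu^Q_i+\Big(1-\sum_Q\chi_Q(x)\Big)\nu^0_i,
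\qquad 1\le i\le N.
\]
Then $\cR(s,x,\mathbf p(x),\mathbf S(x),\nu(x))<\eps$ on a set $E'\subset E$
with $|B_R\setminus E'|\le\beta_M(\varphi)+\eta/2$.

By Lemma~\ref{jets}, each $x\in E'$ lies outside the set in the statement for
all $t$ close enough to $s$. By dominated convergence, the upper limit of the
measure of that set, as $t\uparrow s$, is at most $\beta_M(\varphi)+\eta/2$.
Finally, $\beta_M(\varphi)\le\liminf_{t\uparrow s}\beta_M(W(t,\cdot))$ by
Lemma~\ref{rough}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\eta=\eps/(T+2)$, and let $M$ be given by Lemma~\ref{budget}. We compare
the mistakes made after time $s$ with the budget for the same period:
\[
\mathcal D(\mu,s)=\int_s^T\Big(\big|\{x\in B_R:r^\mu(t,x)>\eps\}\big|
-\beta_M(W^\mu(t,\cdot))-\eta\Big)\,dt,\qquad
\Delta(s)=\inf_\mu\mathcal D(\mu,s).
\]
The infimum is taken over all regular feedbacks. The integrand is bounded by
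$|B_R|+\eta$ in absolute value, so $\Delta$ is Lipschitz. Clearly
$\Delta(T)=0$.

\emph{Step} 1. We claim that for every $s\in(0,T]$ there is $s'\in[0,s)$ with
$\Delta(s')\le\Delta(s)$.

Choose $\mu^n$ with $\mathcal D(\mu^n,s)\to\Delta(s)$. By
Lemma~\ref{basic}(iii) we may suppose that $W^{\mu^n}(s,\cdot)$ converges
locally uniformly to a bounded continuous function $\varphi$. Let $\nu$ be the
feedback which Lemma~\ref{step} associates with $\varphi$. Take Lipschitz
functions $0\le\chi_n(t)\le1$, equal to $1$ for $t\ge s$ and to $0$ for
$t\le s-1/n$, and put
\[
\tilde\mu^n_i(t,x)=\chi_n(t)\,\mu^n_i(t,x)+(1-\chi_n(t))\,\nu_i(x).
\]
These are regular feedbacks. By uniqueness for \eqref{bell}, the functions
$W^n:=W^{\tilde\mu^n}$ coincide with $W^{\mu^n}$ for $t\ge s$. In particular
$\mathcal D(\tilde\mu^n,s)=\mathcal D(\mu^n,s)$.

Along a further subsequence, $W^n$ converges locally uniformly on
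$[0,s]\times\R^d$ to a continuous function $W$ with $W(s,\cdot)=\varphi$. On a
compact subset of $[0,s)\times\R^d$ and for large $n$, the $W^n_i$ solve the
fixed equations \eqref{bell} with $\mu=\nu$. By (F1), their derivatives
converge there as well. Hence $W$ is a $\nu$-extension of $\varphi$, and
\[
r^{\tilde\mu^n}(t,x)\longrightarrow r(t,x):=\cR(t,x,DW(t,x),D^2W(t,x),\nu(x)),
\qquad t<s .
\]
Let $s'<s$ be such that the conclusion of Lemma~\ref{step} holds on $[s',s)$.
Fatou's lemma and Lemma~\ref{rough}(i) give
\begin{multline*}
\limsup_{n\to\infty}\big(\mathcal D(\tilde\mu^n,s')-\mathcal D(\tilde\mu^n,s)\big)\\
\le\int_{s'}^s\Big(\big|\{x\in B_R:r(t,x)\ge\eps\}\big|
-\beta_M(W(t,\cdot))-\eta\Big)\,dt\le0 .
\end{multline*}
Therefore $\Delta(s')\le\limsup_n\mathcal D(\tilde\mu^n,s')\le\Delta(s)$.

\emph{Step} 2. The set $\{s:\Delta(s)\le0\}$ is closed and contains $T$. By
Step 1 its smallest element is $0$. Thus there is a regular feedback $\mu$
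with $\mathcal D(\mu,0)\le\eta$. For this feedback, by Lemma~\ref{budget},
\[
\big|\{(t,x)\in[0,T)\times B_R:r^\mu>\eps\}\big|
\le\int_0^T\beta_M(W^\mu(t,\cdot))\,dt+\eta T+\eta\le\eps .\qedhere
\]
\end{proof}

\section{Markov perfect equilibria in mixed strategies}\label{sec4}

By Lemma~\ref{basic}(ii), the gain which Player $i$ can obtain by deviating is
at most $E\int_t^Tr_i^\mu(s,X_s)\,ds$, where $X$ follows $\mu$.
Theorem~\ref{thmA} makes the regret small in measure. It remains to exclude
that the regret concentrates on the exceptional set. For this purpose we
introduce a condition on the diffusion coefficient.

\begin{condition}\label{cond}
One of the following holds.
\begin{enumerate}
\item[(a)] There are a constant $c>0$ and bounded Lipschitz maps
$A,P:[0,T]\times\R^d\to\mathbb S^d$, with $A\ge cI$ and $P\ge0$, such that for
all $(t,x,u)$ and all $S\in\mathbb S^d$,
\begin{equation}\label{alg}
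c\,|(a-A):S|\le|PS|,\qquad
\tr(ASPS)+\big((a-A):S\big)(P:S)\ge c\,|PS|^2 .
\end{equation}
\item[(b)] The coefficient $\sigma$ depends on $u$ only through $u_1$.
\end{enumerate}
\end{condition}

\begin{theorem}\label{thmB}
Under Condition~\ref{cond}, and in particular whenever $d=1$, the game has a
Markov perfect $\eps$-equilibrium on $B_R$ for all $\eps,R>0$.
\end{theorem}

\begin{remark}\label{examples}
Condition~\ref{cond}(a) holds in each of the following cases.
\begin{enumerate}
\item \emph{The players control the variance of one coordinate and its
covariances with the others}: the entries $a^{jk}$ with $j,k\ge2$ do not
depend on $u$. This is no restriction if $d=1$. Take $A=a(t,x,u^0)$ for a
fixed $u^0$, and $P=e_1\otimes e_1$. Then $|PS|=|Se_1|$, the quantity
$(a-A):S$ involves only $Se_1$, and the quadratic form in \eqref{alg} equals
$aSe_1\cdot Se_1$.

\item \emph{The players control one noise intensity}:
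$a=A(t,x)+\gamma(t,x,u)P(t,x)$, with $A,P$ as in (a) and a bounded scalar
$\gamma\ge0$. The quadratic form equals
$|A^{1/2}SP^{1/2}|^2+\gamma(P:S)^2$, and $|P:S|\le\sqrt d\,|PS|$. This covers
the case where $\sigma$ is a scalar multiple of the identity.

\item \emph{$d=2$ and $\tr a$ does not depend on $u$}, as when the players
control a correlation.

\item \emph{$\lambda I\le a\le\Lambda I$ with $\Lambda<(1+8/d)\lambda$.}
\end{enumerate}
In the last two cases take $P=I$ and $A=\kappa I$, put $F=a-\kappa I$, and use
$(F:S)\tr S\ge\frac12(\tr F-\sqrt d\,|F|)|S|^2$. In case 3 let
$\kappa=\frac12\tr a$; the quadratic form is then at least $\lambda|S|^2$. In
case 4 let $\kappa=\lambda$. Then $|F|^2\le(\Lambda-\lambda)\tr F$, so the
quadratic form is at least $(\lambda-d(\Lambda-\lambda)/8)|S|^2$.
\end{remark}

Condition~\ref{cond}(a) is designed to give a linear estimate for
measurable controls. We prove it by an integration by parts of the kind used
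in the theory of Cordes \cite{Co}. Let $\|\cdot\|_{q,s}$ be the norm of
$L^q((s,T)\times\R^d)$. Let $\mathcal W_{q,s}$ be the parabolic Sobolev space
of functions on $(s,T)\times\R^d$ which vanish at $t=T$, with the norm
\[
[v]_{q,s}=\|v\|_{q,s}+\|Dv\|_{q,s}+\|D^2v\|_{q,s}+\|\partial_tv\|_{q,s}.
\]
If $A$ is bounded, Lipschitz and uniformly elliptic and $1<q<\infty$, then
$\partial_t+A:D^2$ is an isomorphism from $\mathcal W_{q,s}$ onto $L^q$, with
bounds independent of $s$ \cite{LSU}. We also use the following form of
\v Ne\u\i berg's theorem \cite{Sn}, \cite[Appendix]{ABES}. If a linear operator
is bounded on $L^{3/2}$ and on $L^3$ and is bounded below on $L^2$, then it is
bounded below on $L^p$ for some $p>2$. The exponent and the new lower bound
depend only on the three given bounds.

\begin{lemma}\label{apriori}
Under Condition~\ref{cond}{\rm(a)} there is $p>2$ with the following property.
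For every $K$ there is $C$ such that, for $q\in\{2,p\}$, every Borel map
$m:[0,T]\times\R^d\to\cP(U)$, all $v\in\mathcal W_{q,0}$ and all $h\in L^q$,
\[
|\partial_tv+a(t,x,m):D^2v|\le K(|v|+|Dv|)+|h|
\quad\Longrightarrow\quad[v]_{q,0}\le C\|h\|_{q,0}.
\]
\end{lemma}

\begin{proof}
All constants below are independent of $m$ and $s$. We write
$\mathcal Av=\partial_tv+a(t,x,m):D^2v$, and note that \eqref{alg} is preserved
by integration with respect to $m$.

\emph{Step} 1. We first explain how lower-order terms are absorbed. Suppose that,
for some number $L$,
\[
[v]_{q,s}\le C\big(L+\|v\|_{q,s}+\|Dv\|_{q,s}\big)\qquad\text{for all }s\in[s_0,T).
\]
The interpolation inequality
$\|Dv\|_{q,s}\le\theta\|D^2v\|_{q,s}+C_\theta\|v\|_{q,s}$ removes the last term.
Since $v(T,\cdot)=0$, we then have
\[
\|v(s,\cdot)\|_{L^q}^q\le C\|\partial_tv\|_{q,s}^q
\le CL^q+C\int_s^T\|v(t,\cdot)\|^q_{L^q}\,dt .
\]
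Gronwall's lemma gives $\|v\|_{q,s_0}\le CL$, and so $[v]_{q,s_0}\le CL$.

\emph{Step} 2. Let $v\in\mathcal W_{2,s}$. By density we may take $v$ smooth and
compactly supported in $x$. Put $S=D^2v$. Integrating by parts over
$(s,T)\times\R^d$, we get
\[
\iint\partial_tv\,(P:S)\ge\frac12\int_{\R^d}(PDv\cdot Dv)(s,x)\,dx
-C\|Dv\|_{2,s}[v]_{2,s}\ge-C\|Dv\|_{2,s}[v]_{2,s}.
\]
Moreover, with summation over repeated indices,
\[
(A:S)(P:S)-\tr(ASPS)=A^{jk}P^{ln}
\big(\partial_j(\partial_kv\,\partial_{ln}v)-\partial_l(\partial_kv\,\partial_{jn}v)\big).
\]
As $A$ and $P$ are Lipschitz, the integral of this expression is at most
$C\|Dv\|_{2,s}[v]_{2,s}$ in absolute value. We multiply $\mathcal Av$ by $P:S$ and
use the second inequality in \eqref{alg}:
\[
c\,\|PS\|_{2,s}^2\le\sqrt d\,\|\mathcal Av\|_{2,s}\|PS\|_{2,s}
+C\|Dv\|_{2,s}[v]_{2,s}.
\]
The estimate for $\partial_t+A:D^2$ and the first inequality in \eqref{alg} give
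$[v]_{2,s}\le C(\|\mathcal Av\|_{2,s}+\|PS\|_{2,s})$. Combining the two bounds, we
obtain $[v]_{2,s}\le C(\|\mathcal Av\|_{2,s}+\|Dv\|_{2,s})$. This holds for every
$s$, so Step 1 yields
\begin{equation}\label{L2}
[v]_{2,s}\le C\|\mathcal Av\|_{2,s}.
\end{equation}

\emph{Step} 3. Let $\mathcal G:L^q\to\mathcal W_{q,s}$ be the inverse of the heat
operator $\partial_t+I:D^2$. The operator $\mathcal A\mathcal G$ is bounded on
$L^{3/2}$ and $L^3$, and by \eqref{L2} it is bounded below on $L^2$. By
\v Ne\u\i berg's theorem it is bounded below on $L^p$, for some $p>2$ independent
of $m$ and $s$. Hence \eqref{L2} also holds with $p$ in place of $2$. A last
application of Step 1, with $L=\|h\|_{q,0}$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA} there are regular feedbacks $\mu^n$ such that
$r^n:=r^{\mu^n}\to0$ in measure on every bounded subset of $[0,T)\times\R^d$. Write
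$W_i^n,V_i^n,r_i^n$ for the associated functions, and
$G^n=\sum_i(W_i^n-V_i^n)$. By Lemma~\ref{basic}, all the summands are nonnegative and
\begin{equation}\label{gap}
(\partial_t+\cL^{\mu^n})G^n=-r^n,\qquad 0\le G^n\le C(T-t).
\end{equation}
It suffices to show that $G^n\to0$ uniformly on $[0,T]\times B_R$. All constants
below are independent of $n$.

\emph{Case} (a). Let $\omega(x)=\exp(-\sqrt{1+|x|^2})$, so that
$|D\omega|+|D^2\omega|\le C\omega$. By (F1), the function $v=\omega(W_i^n-g_i)$
belongs to $\mathcal W_{p,0}$. By \eqref{linW} it satisfies the hypothesis of
Lemma~\ref{apriori} with $h=C\omega$. Hence $[v]_{p,0}\le C$. Since
$r^n_i\le C(1+|DW_i^n|+|D^2W_i^n|)$, we conclude that
\[
\|\omega r^n\|_{p,0}\le C .
\]
With respect to the finite measure $\omega^2\,dt\,dx$, the functions $\omega r^n$
thus tend to $0$ in measure and are bounded in $L^p$. As $p>2$, they tend to $0$
in $L^2$ of this measure. In other words, $\|\omega^2r^n\|_{2,0}\to0$.

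We now apply Lemma~\ref{apriori} with $q=2$ to $v=\omega^2G^n$. In view of
\eqref{gap},
\[
\|\omega^2G^n\|_{2,0}\le C\|\omega^2r^n\|_{2,0}\longrightarrow0 .
\]
The functions $G^n$ are equicontinuous, so they tend to $0$ locally uniformly.

\emph{Case} (b). Fix $\theta>0$. For $t\ge T-\theta$ we have $G^n\le C\theta$. Let
$t<T-\theta$ and $x\in B_R$, and let $X$ follow $\mu^n$ from $(t,x)$. As the
coefficients are bounded, there is $R'$, independent of $n,t,x$, such that $X$
leaves $B_{R'}$ with probability at most $\theta$. Let $\tau$ be the exit time of
$(s,X_s)$ from $Q=[0,T-\theta]\times B_{R'}$. By \eqref{gap},
\begin{equation}\label{stop}
G^n(t,x)\le C\theta+E\int_t^\tau r^n(s,X_s)\,ds .
\end{equation}
We shall use Krylov's estimate \cite{Kr80}: for Borel functions $\psi$,
\begin{equation}\label{kry}
E\int_t^\tau|\psi(s,X_s)|\,ds\le C_\theta\|\psi\|_{L^{d+1}(Q)} .
\end{equation}

For $i=1$, the leading coefficients $a(t,x,u_1)$ of \eqref{bell} are Lipschitz and do
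not depend on $\mu^n$, and the other coefficients are uniformly bounded. Bounded
solutions of such Bellman equations satisfy interior $W^{1,2}_q$ estimates for all
finite $q>d+1$, with constants which involve only the bounds of the lower-order
coefficients \cite{Wa,CKS}. Hence $r^n_1$ is bounded in $L^{2d+2}(Q)$, and
\eqref{kry} gives $E\int_t^\tau(r_1^n)^2\,ds\le C_\theta$.

A player $i\ge2$ has no influence on $a$, so $r_i^n\le C(1+|DW^n_i|)$. We have
$(\partial_t+\cL^{\mu^n})W_i^n=-f_i-r_i^n$, and $W_i^n$ is uniformly bounded.
It\^o's formula for $(W_i^n)^2$ therefore yields
\[
2\lambda\,E\int_t^\tau|DW_i^n|^2\,ds\le C+C\,E\int_t^\tau(1+|DW_i^n|)\,ds .
\]
It follows that $E\int_t^\tau(r_i^n)^2\,ds\le C$.

Altogether $E\int_t^\tau(r^n)^2\,ds\le C_\theta$. By the Cauchy--Schwarz inequality
and \eqref{kry},
\[
E\int_t^\tau r^n(s,X_s)\,ds\le\theta T
+C_\theta\,\big|Q\cap\{r^n>\theta\}\big|^{1/(2d+2)} .
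\]
We insert this in \eqref{stop} and let first $n\to\infty$ and then $\theta\to0$.
\end{proof}

Let us return to the randomization of \cite{BLQ}. Given a partition
$\pi=\{t=t_0<\dots<t_l=T\}$, we say that Player $j$ \emph{plays $\mu$ along $\pi$}
if on each interval $[t_k,t_{k+1})$ he uses in \eqref{sde} one action, drawn from
$\mu_j(t_k,X_{t_k})$. Given the past, the draws are independent of each other and of
the future increments of $B$. A deviating player may use any progressively measurable
control. As in \cite{BLQ}, we require only that, given the past before the draws at
$t_k$, his control on $[t_k,t_{k+1})$ be independent of the draws of the others at
$t_k$.

\begin{corollary}\label{cor}
Let $\mu$ be a Markov perfect $\eps$-equilibrium on $B_R$. There is $\delta>0$ with
the following property. If the game starts in $[0,T]\times B_R$ and the players play
$\mu$ along a partition of mesh at most $\delta$, then no player can gain more than
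$2\eps$ by deviating.
\end{corollary}

\begin{proof}
Put $\psi(s,y,u)=\partial_tW^\mu_i(s,y)+H_i(s,y,DW_i^\mu,D^2W_i^\mu,u)$. By It\^o's
formula,
\[
J_i-W_i^\mu(t,x)=\sum_kE\int_{t_k}^{t_{k+1}}\psi(s,X_s,u(s))\,ds .
\]
By (F1), $\psi$ is bounded, and for each $T'<T$ it is uniformly continuous in
$(s,y)\in[0,T']\times\R^d$, uniformly in $u$. Replacing $(s,X_s)$ by $(t_k,X_{t_k})$
therefore causes an error which tends to $0$ with the mesh, uniformly over all
controls and initial data. If all players other than $i$ play $\mu$ along $\pi$, then
after this replacement each term is nonpositive, by conditional independence and
\eqref{bell}. So $J_i\le W_i^\mu(t,x)+o(1)$. If nobody deviates, the same computation
with \eqref{lin} gives $J_i=V_i^\mu(t,x)+o(1)$.
\end{proof}

\begin{remark}
Suppose that the $U_i$ are convex subsets of Euclidean spaces, that the coefficients
are Lipschitz in $u$, and that \eqref{glick} can always be satisfied in pure actions.
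The last requirement is the generalized Isaacs condition. Then we may interpolate
actions instead of measures in Lemma~\ref{step} and in the proof of
Theorem~\ref{thmA}. Both theorems then hold with pure Lipschitz feedbacks. No
continuous selection of equilibria is needed.
\end{remark}

We close with an example covered by Theorem~\ref{thmB} in which the Nash system is
ill-posed. It also shows that the uniqueness of the limit in \cite{BLQ} has no
counterpart for nonzero-sum games. The oscillating solutions are of the type found by
H\"ollig \cite{Ho} for forward-backward heat equations.

\begin{example}\label{ex}
Let $d=1$, $N=2$, $U_1=U_2=[-1,1]$, $b=0$, $g_1=g_2=0$, and
\[
a=3+u_1+u_2,\qquad f_1=-\tfrac12u_1^2-6u_2,\qquad f_2=-\tfrac12u_2^2-6u_1 .
\]
In the infinitesimal game, the projection of $S_i$ onto $[-1,1]$ is a strictly
dominant action for Player $i$. For $W_1=W_2=W$ the Nash system reads
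\[
\partial_tW+\Phi(\partial_{xx}W)=0,\qquad
\Phi(S)=\begin{cases}S+\frac{11}2,&S\le-1,\\
\frac32S^2-3S,&|S|\le1,\\ 5S-\frac{13}2,&S\ge1.\end{cases}
\]
Since $\Phi'(0)=-3$, the linearization at the obvious solution $W=0$ is a heat
equation in the wrong time direction.

For every $c\in[-\frac32,\frac92]$ there are $S_-\le-1$ and $S_+\ge1$ with
$\Phi(S_\pm)=c$. Let $\psi$ be a periodic, piecewise quadratic $C^1$ function with
$\psi''\in\{S_-,S_+\}$. Then $W=c(T-t)+n^{-2}\psi(nx)$ solves the equation away from
the jumps of $\psi''(nx)$. Both players use the action $\pm1$ where
$\psi''(nx)=S_\pm$. We make this feedback regular by mixing the two actions in thin
layers around the jumps. For fixed $n$, the expected time spent in the layers tends
to $0$ with their width, uniformly over all plays. It\^o's formula then shows that
the pay-offs, and the best pay-offs from deviations, equal $c(T-t)$ up to an error
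$O(n^{-2})$, if the layers are thin enough. Hence every point $(cT,cT)$ with
$c\in[-\frac32,\frac92]$ is a limit of pay-offs of Markov perfect $\eps$-equilibria,
as $\eps\to0$.
\end{example}

\end{document}
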